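\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\eps{\varepsilon}
\def\pa{\partial}
\def\la{\lambda}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\ZZ{\mathbb Z}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\def\GG{\mathcal G}
\def\HH{\mathcal H}
\def\NN{\mathcal N}
\def\OO{\mathcal O}
\def\UU{\mathcal U}
\def\SM{\mathcal{SM}}
\def\NR{\mathrm{NR}}
\def\mm{\mathbf m}
\def\ol{\overline}
\def\wh{\widehat}

\title{An exact formula and expansions to all orders for the separatrix map
of a priori unstable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guardia, Kaloshin and Zhang expanded the separatrix map of an a priori
unstable system to second order, for trigonometric perturbations, away from
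resonances, and at a distance between $\eps^2$ and $\eps$ from the invariant
manifolds. We prove a formula with no remainder which needs none of these
restrictions, and we deduce expansions to every order. For a $\CC^r$
Hamiltonian the formula is of class $\CC^k$ when $k\le r/2-4$ and
$|\eps|\le ck^{-2}$. Examples show that it can fail when $k>r/2$ and when
$\eps>k^{-2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to compute the separatrix map of an a priori
unstable Hamiltonian system exactly, and to expand it to any order in the
perturbation parameter $\eps$. This return map goes back to Zaslavskii and
Filonenko \cite{ZF} and to Shilnikov \cite{Sh}. In many degrees of freedom it
was computed to first order by Treschev \cite{Tr}, whose formulas are the
basis of one approach to Arnold diffusion (see \cite{PT,DT}).

First order formulas do not suffice to follow the actions during $\eps^{-2}$
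returns, which is the time scale of stochastic diffusion. For this purpose
Guardia, Kaloshin and Zhang \cite{GKZ} obtained a second order expansion. It
requires a trigonometric perturbation, a frequency away from the resonances of
first and second order, and an orbit whose distance to the stable manifold
lies between $\eps^2$ and $\eps$. Near a resonance they have a first order
formula, for one rotor. Their expansion is used in \cite{KZZ}, where its
extension to general perturbations is listed as a step still to be done. For a
priori chaotic systems there are related formulas in \cite{Pi} and, again to
second order, in the recent work \cite{GKMR}.

We show that the separatrix map is exactly the composition of two maps. The
first is a smooth, nearly integrable, exact symplectic map. The second is the
time $\log|w|$ map of a smooth, nearly integrable, autonomous Hamiltonian $w$,
which measures the distance to the invariant manifolds. This holds for any
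number of rotors, all frequencies and all sufficiently smooth perturbations,
in a full neighborhood of the separatrices which does not shrink with $\eps$
(Theorem \ref{thm:exact}). Expansions of every order follow, both away from
resonances and through them (Theorems \ref{thm:NR} and \ref{thm:res}). One
would like the exact formula to be as smooth as the Hamiltonian. This is
false, and the smoothness we obtain is optimal up to constants (Theorem
\ref{thm:sharp}).

The main tool is a version of Moser's normal form \cite{Mo} for the
\emph{perturbed} system, which leaves the dynamics on the normally hyperbolic
cylinder as it is. It therefore meets no small divisors. Normal forms of this
kind have a long history. We borrow the general scheme of Takens \cite{Ta} and
the deformation method of Banyaga, de la Llave and Wayne \cite{BLW}. For
conjugacy theorems near invariant manifolds see Robinson \cite{Ro} and Lochak
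and Marco \cite{LM}, and for center-saddle points see \cite{DZ}. For planar
maps, where there is no rotor, a symplectic Sternberg theorem is used near a
separatrix by Katok and Krikorian \cite{KK}. We prove the version that we
need, with its sharp count of derivatives.

\subsection{The separatrix map for the Arnold example}

We first display the lowest order of the result in the simplest case. Let
\[
 H_0=\frac{I^2}{2}+\frac{p^2}{2}+\cos q-1
\]
and let $H_1(I,\varphi,p,q,t)$ be any $\CC^\infty$ function, periodic in
$\varphi$, $q$ and $t$. Let $\gamma^\sigma(t)$, $\sigma=\pm$, be the two
separatrices of the pendulum. On a section through $\gamma^\sigma(0)$ we use
coordinates $(\eta,\xi,h,\tau)$, where $\eta$ is close to $I$, $h$ is close to
the energy, $\xi$ is the angle of the rotor and $-\tau$ is the time. Put
$H_1^0(t)=H_1(\eta,\xi+\eta t,0,0,t-\tau)$ and
\[
 \mathcal M^\sigma_T=\int_{-\infty}^{\infty}
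 \big(H_1(\eta,\xi+\eta t,\gamma^\sigma(t),t-\tau)-H^0_1(t)\big)\,dt
 +\int_0^TH_1^0(t)\,dt .
\]
Let $L=\log|w|$ and $T=-\log|\kappa^\sigma w|$, with $\kappa^\sigma$ as in
Section \ref{sec:aux}. If $h-\eta^2/2=\OO(\eps)$ and $|\eps|L^2\le1$, then the
separatrix map of $H_0+\eps H_1$ is
\[
\begin{aligned}
 \eta^*&=\eta-\eps\,\pa_\xi\mathcal M^\sigma_T+\OO(\eps^2L^3),&\qquad
 \xi^*&=\xi+\eta T+\OO(\eps L^2),\\
 h^*&=h-\eps\,\pa_\tau\mathcal M^\sigma_T+\OO(\eps^2L^3),&
 \tau^*&=\tau-T+\OO(\eps L^2),
\end{aligned}
\]
where the derivatives are taken at fixed $T$. No condition is put on the
frequency $\eta$, and $|w|$ may be as small as $\exp(-|\eps|^{-1/2})$. Each
further term of the expansion reduces the remainders by a factor $\eps L^2$.

\subsection{The set up}

Let $\TT=\RR/\ZZ$ and
\[
 H_\eps=H_0(I,p,q)+\eps H_1(I,\varphi,p,q,t,\eps),\qquad
 \omega=dI\wedge d\varphi+dp\wedge dq .
\]
Here $I\in\RR^n$, $(\varphi,t)\in\TT^{n+1}$, and $(p,q)$ lies in an open
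subset of a plane or a cylinder. Our sign convention is
$\dot\varphi=\pa_IH_\eps$, $\dot q=\pa_pH_\eps$. We fix bounded connected open
sets $\DD,\DD'\subset\RR^n$ with $\ol\DD\subset\DD'$, and assume the following
for $I$ near $\ol{\DD'}$.
\begin{itemize}
\item[\bf H1] $H_0$ and $H_1$ are $\CC^r$ in all their arguments,
$12\le r\le\infty$.
\item[\bf H2] The origin is a non-degenerate saddle of $H_0(I,\cdot,\cdot)$.
Its two unstable branches are homoclinic loops $\gamma^\pm(I)$, which depend
continuously on $I$.
\end{itemize}
We write $E(I)=H_0(I,0,0)$ and $\nu=\pa_IE$, and we call $\la(I)>0$ the
exponent of the saddle. The cylinder $\{p=q=0\}$ is normally hyperbolic and
persists for small $\eps$. As usual, its local stable and unstable manifolds
are made unique by modifying $H_\eps$ for $I\notin\DD'$ (see Section
\ref{sec:NF}).

\section{The separatrix map: earlier results}\label{sec:known}

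In the space of $(I,\varphi,p,q,t)$ take two hypersurfaces $\Sigma^\pm$
transverse to the loops $\gamma^\pm$. The \emph{separatrix map} $\SM_\eps$ is
the first return map of the flow to $\Sigma^+\cup\Sigma^-$. Coordinates
\[
 J=(\eta,h)\in\RR^{n}\times\RR,\qquad \theta=(\xi,\tau)\in\TT^{n}\times\TT
\]
on a section are \emph{canonical} if $\omega-dH_\eps\wedge dt$ restricts to
$dJ\wedge d\theta$. A sign $\sigma$ tells which section the point is on, and
we write $\SM_\eps(J,\theta,\sigma)=(J^*,\theta^*,\sigma^*)$.

In \cite{Tr,GKZ} the map is defined through the time one map. The two
definitions agree. Indeed, give to a point of $\{t=0\}$ near a loop the
coordinates of the point where its orbit crosses the section, with $-\tau$ the
real crossing time. Then $\omega=d\eta\wedge d\xi+dh\wedge d\tau$ and the time
one map is $\tau\mapsto\tau+1$. So $\SM_\eps$ is the return map to the
fundamental domains $\{0\le\tau<1\}$, and the integer $\bar t$ of
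\cite{Tr,GKZ} reduces $\tau^*$ modulo one.

The table lists the known remainders. In each line $w$ is the approximate
distance to the invariant manifolds used in that work.
\begin{center}\small
\begin{tabular}{llll}
 & range & actions & angles\\ \hline
\cite{Tr} & $\eps^{5/4}|\log\eps|\lesssim|w|\lesssim\eps^{7/8}$
 & $\eps^{5/4}\log^2\eps$ & $\eps^{7/8}\log^2\eps$\\
\cite[Thm.~3.1]{GKZ}, non-resonant & $\eps^2\lesssim|w|\lesssim\eps$
 & $\eps^3|\log\eps|$ & $\eps|\log\eps|$\\
\cite[Thm.~3.4]{GKZ}, resonant, $n=1$ & $\eps^2\lesssim|w|\lesssim\eps$
 & $\eps^{5/3}$ & $\eps$
\end{tabular}
\end{center}
In the last two lines\footnote{In \cite[Thm.~3.1]{GKZ} the remainder of $h^*$
is stated without the logarithm, which is present in its proof.} $H_1$ is a
trigonometric polynomial in $(\varphi,t)$, $H_\eps\in\CC^s$ and
$H_0\in\CC^{8s+2}$ with $s\ge6$.

\subsection{The auxiliary functions $\kappa^\sigma$, $\mu^\sigma$ and
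$\Theta^\sigma$}\label{sec:aux}

These functions are variants of those in \cite{Tr}. Parameterize the loops by
time, so that $\gamma^\sigma(\eta,0)$ lies on the unperturbed section. Let
$a_\pm=\lim_{t\to\pm\infty}e^{\la|t|}\gamma^\sigma(\eta,t)$, in a chart
centered at the saddle. Define $\kappa^\sigma(\eta)>0$ and $\iota=\pm1$ by
\[
 (dp\wedge dq)(a_+,a_-)=\iota/\kappa^\sigma .
\]
The sign $\iota$ is the same for both loops, and is $+1$ for the pendulum. Put
\[
 \mu^\sigma(\eta,t)=\int_{-\infty}^t
 \big(\pa_IH_0(\eta,\gamma^\sigma(\eta,t'))-\nu(\eta)\big)\,dt',\qquad
 \mu^\sigma=\mu^\sigma(\eta,+\infty).
\]
The unperturbed homoclinic orbit and its two asymptotic orbits are
\begin{gather*}
 \Gamma(t)=(\eta,\xi+\nu t+\mu^\sigma(\eta,t),\gamma^\sigma(\eta,t)),\\
 \Gamma_-(t)=(\eta,\xi+\nu t,0,0),\qquad
 \Gamma_+(t)=(\eta,\xi+\nu t+\mu^\sigma,0,0).
\end{gather*}
With $H_1[\Gamma]=H_1(\Gamma(t),t-\tau,0)$ and
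$T_1=-\la^{-1}\log\kappa^\sigma$, the splitting potential is
\begin{equation}\label{eq:Theta}
 \Theta^\sigma=\int_{-\infty}^0(H_1[\Gamma]-H_1[\Gamma_-])\,dt
 +\int_0^{\infty}(H_1[\Gamma]-H_1[\Gamma_+])\,dt
 +\int_0^{T_1}H_1[\Gamma_+]\,dt .
\end{equation}

\section{The setting of general perturbations}

\subsection{The exact formula}

For a function $w(J,\theta)$ we denote by $g_w^v$ the time $v$ map of
$\dot\theta=\pa_Jw$, $\dot J=-\pa_\theta w$. For $c>0$ let
$\UU=\{J:\ \eta\in\DD,\ |h-E(\eta)|<c\}$.

\begin{theorem}\label{thm:exact}
Assume {\bf H1} and {\bf H2}. There is $c>0$ with the following property. For
every integer $k$ with $2\le k\le r/2-4$ and for $|\eps|\le ck^{-2}$, there
are sections $\Sigma^\pm$, canonical coordinates $(J,\theta)$ on them, and
functions $w(J,\theta,\eps)$ and $S^\pm(J,\theta,\eps)$ such that:
\begin{itemize}
\item The coordinates, $S^\pm$ and $\pa_{J,\theta}S^\pm$ are $\CC^k$, and $w$
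is $\CC^{k+2}$, jointly with $\eps$.
\item $\eta=I+\OO(\eps)$, $h=H_0+\OO(\eps)$, $\xi=\varphi+f(I,p,q)+\OO(\eps)$
for some $f$, and $\tau=-t$.
\item $\pa_hw>0$, and $\{w=0\}$ is the trace of the local unstable manifold.
\item Take $(J,\theta)\in\Sigma^\sigma$ with $J\in\UU$. Define
$(J',\theta')=\GG^\sigma_\eps(J,\theta)$ by
\begin{equation}\label{eq:G}
 J'=J-\pa_\theta S^\sigma(J',\theta,\eps),\qquad
 \theta'=\theta+\pa_JS^\sigma(J',\theta,\eps),
\end{equation}
and evaluate $w$ at $(J',\theta')$. If $w=0$, the point lies on the stable
manifold. Otherwise
\begin{equation}\label{eq:exact}
 (J^*,\theta^*)=g_w^{L}(J',\theta'),\qquad L=\log|w|,\qquad
 \sigma^*=\iota\,\sigma\,\mathrm{sgn}\,w,
\end{equation}
provided that $\eta$ stays in $\DD'$ along this orbit of $w$. The proviso
holds whenever $|\eps L|\le c$.
\item Let $w_j$ and $S^\sigma_j$ be the Taylor coefficients in $\eps$. Then
$w_0$ and $S_0^\sigma$ depend only on $J$, and on $\{h=E(\eta)\}$
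\begin{equation}\label{eq:first}
\begin{gathered}
 w_0=0,\qquad \nabla w_0=\frac{(-\nu,1)}{\la},\qquad
 w_1=-\frac{H_1(\eta,\xi,0,0,-\tau,0)}{\la},\\
 \nabla S_0^\sigma=(\mu^\sigma,0)+\log\kappa^\sigma\,\nabla w_0,\qquad
 \pa_\theta S_1^\sigma=\pa_\theta\Theta^\sigma .
\end{gathered}
\end{equation}
\end{itemize}
\end{theorem}

The proof is completed in Section \ref{sec:glue}. The proviso only says that
the orbit remains in the region where the hypotheses are made.

\begin{remark}
The map $g_w^{\log|w|}$ is the time one map of the Hamiltonian $w\log|w|-w$.
An expression of this form is part of Treschev's approximate generating
function (see \cite{PT} and \cite[Section 2]{KZZ}). On $\{w=0\}$ the flow of
$w$ is the dynamics on the cylinder, up to a change of time. At homoclinic
points $\GG_\eps^\sigma$ gives the scattering map of \cite{DLS}, up to a
bounded shift along that flow.
\end{remark}

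The value $w\circ\GG^\sigma_\eps$ is a $\CC^k$ function of $(J,\theta,\eps)$,
so the whole singularity of the map is contained in $L$. In the expansions we
treat $L\le-1$ as an independent variable. We write $F=\OO^*_l(G)$ if
\[
 |\pa_J^a\,\pa_{\theta,L}^bF|\le C|L|^{|a|}\,|G|\qquad\text{for }|a|+|b|\le l,
\]
with $C$ independent of $\eps$ and $L$.

\subsection{The separatrix map in the non-resonant regime}

Fix $N\ge1$ and $\beta>0$. If $H_1$ is a trigonometric polynomial in
$(\varphi,t)$, let $\NN_N$ be the set of nonzero sums of at most $N$ of its
harmonics, and let $\varsigma=0$. Otherwise let
$\NN_N=\ZZ^{n+1}\setminus\{0\}$ and fix $\varsigma\ge n$. Put
\[
 \Omega(J)=\Big(-\frac{\pa_\eta w_0}{\pa_hw_0},1\Big),\qquad
 \NR_\beta=\big\{J\in\UU:\ |\mm\cdot\Omega(J)|\ge\beta|\mm|^{-\varsigma}
 \text{ for all }\mm\in\NN_N\big\}.
\]
By \eqref{eq:first}, $\Omega=(\nu(\eta),1)$ on $\{h=E(\eta)\}$.

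\begin{theorem}\label{thm:NR}
Assume {\bf H1} and {\bf H2}, and let $k\ge2$. In the trigonometric case let
$r\ge2(k+N)+6$. In the general case let $r$ be large in terms of
$k,N,n,\varsigma$. For small $\eps$ there are canonical coordinates,
$\OO(\eps)$-close to coordinates as in Theorem \ref{thm:exact}, in which
\eqref{eq:G} and \eqref{eq:exact} hold with $w$, $S^\pm$ and
$\pa_{J,\theta}S^\pm$ of class $\CC^k$, and there is a function
$\ol w=w_0(J)+\sum_{j=1}^N\eps^j\ol w_j(J)$, such that the following holds. If
$J\in\UU$, $\mathrm{dist}(J,\NR_\beta)\le\sqrt{|\eps|}$ and
$|\eps|^{N+1}L^2\le1$, then
\begin{equation}\label{eq:NR}
\begin{aligned}
 J^*&=J'+\OO^*_{k-2}(\eps^{N+1}L),\\
 \theta^*&=\theta'+L\,\pa_J\ol w(J',\eps)+\OO^*_{k-2}(\eps^{N+1}L^2),
\end{aligned}
\end{equation}
and $w=\ol w(J^*,\eps)+\OO(\eps^{N+1})$. The remainders in \eqref{eq:NR} are
regarded as functions of $(J',\theta',L)$.
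\end{theorem}

The proof is in Section \ref{sec:NR}.

\begin{remark}
Take $N=2$ and $k=3$, and drop $\sigma$. Then \eqref{eq:G} and \eqref{eq:NR}
give
\[
 J_i^*=J_i-\eps\,\pa_{\theta_i}S_1
 +\eps^2\big(\pa_J\pa_{\theta_i}S_1\cdot\pa_\theta S_1-\pa_{\theta_i}S_2\big)
 +\OO(\eps^3L).
\]
This is an expansion of the type of \cite[Thm.~3.1]{GKZ}. It now reaches down
to $|w|=\exp(-|\eps|^{-3/2})$, and in the old range the remainder of the angles
drops from $\eps|\log\eps|$ to $\eps^3\log^2\eps$. The average in $\theta$ of
the second order term does not involve $S_2$. Integration by parts shows that
it equals
$\frac12\sum_j\pa_{J_j}\langle\pa_{\theta_i}S_1\,\pa_{\theta_j}S_1\rangle$,
which is the classical relation between drift and variance \cite{LL}.
\end{remark}

\subsection{The separatrix map through resonances}

The next theorem makes no assumption on the frequency. In particular it covers
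multiple resonances.

\begin{theorem}\label{thm:res}
In the setting of Theorem \ref{thm:exact}, let $0\le N<k$ and $l=k-N-1$. If
$J\in\UU$ and $|\eps|L^2\le1$, then
\[
\begin{aligned}
 J^*&=J+\sum_{j=1}^N\eps^jM^\sigma_j(J,\theta,L)
 +\OO_l^*\big(\eps^{N+1}L^{2N+1}\big),\\
 \theta^*&=\theta+\nabla S_0^\sigma(J)+L\nabla w_0(J)
 +\sum_{j=1}^N\eps^jB^\sigma_j(J,\theta,L)
 +\OO_l^*\big(\eps^{N+1}L^{2N+2}\big),
\end{aligned}
\]
where $M^\sigma_j=\OO^*_{k-j}(L^{2j-1})$, $B^\sigma_j=\OO^*_{k-j}(L^{2j})$ and
\begin{equation}\label{eq:M1}
 M_1^\sigma=-\pa_\theta S_1^\sigma(J,\theta)
 -\int_0^L\pa_\theta w_1\big(J,\theta+\nabla S_0^\sigma+v\nabla w_0\big)\,dv .
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:res}. In the ranges listed in Section
\ref{sec:known} we have $|L|\sim|\log\eps|$. There the case $N=1$ already
replaces the remainders $\eps^{5/4}\log^2\eps$ and $\eps^{5/3}$ by
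$\eps^2|\log\eps|^3$.

\begin{remark}
At second order, Theorem \ref{thm:res} needs $r\ge14$, and the trigonometric
case of Theorem \ref{thm:NR} with $k=3$ needs $r\ge16$. This asks less of
$H_0$ than \cite{GKZ}, where $H_0\in\CC^{50}$. It asks more of $H_1$, which is
allowed there to be only $\CC^6$. We do not treat perturbations of such low
regularity.
\end{remark}

\subsection{Optimality}

Since $g_w^L$ preserves $w$, formula \eqref{eq:exact} gives
$w\circ\SM_\eps=w\circ\GG^\sigma_\eps$. So Theorem \ref{thm:exact} implies the
following property of $H_\eps$, which does not refer to coordinates.
\begin{itemize}
\item[$(P_k)$] On some $\CC^k$ sections $\Sigma^\pm$ there is a $\CC^k$
function $w$, with $dw\ne0$ and with the local unstable manifold as its zero
set, such that $w\circ\SM_\eps$ extends across the stable manifold as a
$\CC^k$ function.
\end{itemize}

\begin{theorem}\label{thm:sharp}
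There is $H_0\in\CC^\infty$ satisfying {\bf H2} such that the following holds.
\begin{enumerate}
\item For each integer $r\ge12$ there is a trigonometric $H_1\in\CC^r$ for
which $(P_k)$ fails for all $k>r/2$ and all small $\eps\ne0$.
\item There is $H_1\in\CC^\infty$ for which $(P_k)$ fails whenever $\eps$ is
small, $\eps>k^{-2}$ and $\eps^{-1/2}\notin\ZZ$. In particular Theorem
\ref{thm:exact} has no $\CC^\infty$ version.
\item There are $H_1\in\CC^\infty$ and coordinates as in Theorem
\ref{thm:exact} for which, at some point, $M^\sigma_j$ and $B^\sigma_j$ grow
exactly like $|L|^{2j-1}$ and $L^{2j}$ for every $j\ge1$.
\end{enumerate}
\end{theorem}

By the last item, the terms in Theorem \ref{thm:res} stop decreasing when
$|\eps|L^2$ is large. The examples are given in Appendix \ref{sec:examples}.

\subsection{Main steps of the proof and structure of the paper}

\begin{itemize}
\item Near the cylinder we bring $H_\eps$ to the form $K(I,\varphi,t,\eps,xy)$,
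so that $xy$ is an exact first integral (Section \ref{sec:NF}).
\item We take $\log|x|$ as the time. The passage near the cylinder becomes the
flow of $w=xy$, which we estimate for long times (Section \ref{sec:trans}).
\item The passage along a loop takes a bounded time and gives the gluing map
$\GG_\eps^\sigma$ (Section \ref{sec:glue}).
\item Only then do we average and expand in $\eps$ (Sections \ref{sec:NR} and
\ref{sec:res}).
\end{itemize}
The decomposition into a transition map and a gluing map is that of
\cite{Tr,GKZ}. In those papers the averaging comes first, and its remainder is
what prevents one from approaching the stable manifold.

\section{Normal forms}\label{sec:NF}

\subsection{Preliminaries and statement}

Choose a $\CC^\infty$ matrix $M(I)\in SL_2(\RR)$ whose columns are close to a
stable and an unstable eigenvector of the saddle, the second one pointing
along $\gamma^+$. The substitution $(p,q)=M(I)(x,y)$ becomes symplectic after
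adding to $\varphi$ a quadratic form in $(x,y)$ with coefficients depending on
$I$. The quadratic part of $H_0$ is then close to $\la(I)xy$. Replace $H_\eps$
by $H=\psi(I)H_\eps+(1-\psi(I))xy$, where the cutoff $\psi$ equals one near
$\ol{\DD'}$, and regard $I$ as a point of a large torus. At $\eps=0$ the set
$\{x=y=0\}$ is now a compact normally hyperbolic manifold without boundary.

In this section $\eps$ may be a vector parameter, provided that $H$ is $\CC^r$
and that $H|_{\eps=0}$ is as above. We write $u=(I,\varphi,t,\eps)$. Let $A$ be
conjugate to $t$ and let $\HH=A+H$. The bracket $\{F,G\}$ is the derivative of
$G$ along the flow of $F$. A \emph{change} is a diffeomorphism, symplectic for
$dI\wedge d\varphi+dx\wedge dy+dA\wedge dt$ at each $\eps$, which preserves
$t$ and $\eps$ and commutes with the translations of $A$.

We call a function \emph{symmetric} if at $\eps=0$ it does not depend on
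$(\varphi,t)$. We call a change symmetric if at $\eps=0$ it preserves $(I,A)$
and commutes with the translations of $(\varphi,t)$. Symmetric functions of
$(u,x,y)$ generate symmetric changes.

\begin{theorem}\label{thm:NF}
There are $c_0,\delta>0$ such that, for $2\le k\le r/2-4$, there are a
symmetric $\CC^k$ change $\Psi$ and a symmetric function
$K(u,\rho)\in\CC^{k+2}$ with
\[
 \HH\circ\Psi=A+K(u,xy)\qquad\text{for }|x|,|y|\le2\delta,\quad
 |\eps|\le c_0k^{-2}.
\]
Moreover:
\begin{itemize}
\item[(i)] On $\{x=y=0\}$ the change moves $(x,y)$ by $\OO(\eps)$ and
$(I,\varphi,A)$ by $\OO(\eps^2)$, and $K(u,0)=H(u,0,0)+\OO(\eps^2)$.
\item[(ii)] $\Psi$ is bounded in $\CC^2$, and $K$ in $\CC^4$, independently of
$k$.
\item[(iii)] Suppose that $H$ is invariant under an action of $\TT^{n+1}$ which
translates $(\varphi,t)$ and is linear and orthogonal on $\eps$. Then $K$ can
be chosen invariant.
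\end{itemize}
\end{theorem}

We use two classical results.
\begin{itemize}
\item[\bf F1] (\cite[Theorem 4.1]{HPS}, \cite{Fe}.) Let $V$ be a compact
$\CC^1$ invariant manifold, without boundary, of a $\CC^j$ vector field.
Suppose that there is an invariant splitting $E^s\oplus TV\oplus E^u$, that
the linearized flow is $\OO(e^{\alpha|T|})$ on $TV$, and that it is
$\OO(e^{-\la_0|T|})$ on $E^s$ for $T>0$ and on $E^u$ for $T<0$. If
$j\alpha<\la_0$, then the local unstable and stable manifolds are $\CC^j$.
They consist of the points whose backward, respectively forward, orbits stay
near $V$. They persist, and move little in $\CC^j$, under $\CC^j$-small
perturbations.
\item[\bf F2] (Whitney; see \cite[Corollary 1.3.4]{Ho}.) Given compactly
supported $a_i(u)\in\CC^{j-i}$, $0\le i\le j$, there is $F(u,x)\in\CC^j$ with
$\pa_x^iF(u,0)=a_i(u)$. Applying this twice, one can prescribe
$\pa_x^a\pa_y^bF(u,0,0)\in\CC^{j-a-b}$, $a+b\le j$, for a function
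$F(u,x,y)\in\CC^j$.
\end{itemize}
If the data in {\bf F2} are symmetric, then $F$ can be taken symmetric:
subtract $F|_{\eps=0}$ and add its average over $(\varphi,t)$. We apply
{\bf F2} after cutting off the data in $\eps$. This and similar steps reduce
the ball of parameters by a fixed factor, a bounded number of times, and we do
not mention it again.

\begin{lemma}\label{lem:gronwall}
Let $X$ be a $\CC^j$ vector field with flow $g^T$, and let $\alpha>0$. Suppose
that along a forward orbit segment, in some fixed norm,
$\|DX\|\le\alpha+b(T)$ with $b\ge0$ and $\int b\le C$, and that
$\|D^iX\|\le C$ for $2\le i\le j$. Then $\|D^ig^T\|\le C'e^{i\alpha T}$ for
$1\le i\le j$, where $C'$ depends only on $C$, $\alpha$ and $j$.
\end{lemma}

\begin{proof}
By Gronwall's inequality the propagator of the variational equation from $T'$
to $T$ has norm at most $e^Ce^{\alpha(T-T')}$. For $i\ge2$, $D^ig^T$ solves
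this equation with zero initial value and a forcing term which is
$\OO(e^{i\alpha T})$ by induction. Duhamel's formula gives the claim.
\end{proof}

\subsection{Straightening the invariant manifolds}

Let $3\la_0$ be the minimum of the unperturbed exponent. Put
\[
 s=2k+5,\qquad \eps_0=c_0k^{-2},\qquad
 |v|_*=\eps_0^{-1}|v_\eps|+\eps_0^{-1/2}|v_I|+|v_{\varphi,t}| .
\]

\begin{lemma}\label{lem:straight}
If $c_0$ is small, independently of $k$, then for $|\eps|\le\eps_0$ a
symmetric $\CC^s$ change which satisfies (i) gives
\begin{equation}\label{eq:straight}
 H=K_0(u)+K_1(u)\,xy+\OO_3(x,y),\qquad H\in\CC^s,\qquad K_1\ge2\la_0 .
\end{equation}
The vector field $Y$ of $A+K_0$ on the $u$-space satisfies
$\|DY\|_*\le\alpha/2$, for some $\alpha>0$ with $(2k+8)\alpha<\la_0$.
\end{lemma}

\begin{proof}
Write the components of $\eps$ as $\eps_1\sin\phi_i$, and add the angles
$\phi_i$ to the phase space as constants of motion. For $\eps_1=0$ the
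tangential growth is linear in time. So {\bf F1} applies with $j=11$ for a
small $\eps_1$ independent of $k$. The unstable manifold is a graph
$x=a(u,y)$, with $a\in\CC^{11}$. By uniqueness $a$ is symmetric, and it
vanishes for $\eps=0$, $y=0$.

Let $Z=(I,\varphi,A,t)$. Let $f_y$, with $f_0=\mathrm{id}$, be the isotopy of
the $Z$-space generated by the Hamiltonian $-a$, with $y$ as the time. By the
Poincar\'e--Cartan theorem
\[
 (Z,x,y)\longmapsto\big(f_y(Z),\ x+a(f_y(Z),y),\ y\big)
\]
is symplectic. In the new variables the unstable manifold is $\{x=0\}$. Now
straighten the stable manifold in the same way, with the roles of $x$ and $y$
exchanged. The second change preserves $x$. Each change costs one derivative.
At $x=y=0$ the isotopies run for a time $\OO(\eps)$ with a speed $\OO(\eps)$.
Together with $\pa_{x,y}H(u,0,0)=\OO(\eps)$ for the original $H$, this gives
(i). The invariance of $\{x=0\}$ and $\{y=0\}$ gives the form
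\eqref{eq:straight}, so far with $H\in\CC^9$.

The function $K_0$ is symmetric and does not depend on $k$. Hence
\[
 |(DYv)_I|\le C\big(\eps_0|v_I|+\eps_0|v_{\varphi,t}|+|v_\eps|\big),\qquad
 |(DYv)_\varphi|\le C\big(|v_I|+\eps_0|v_{\varphi,t}|+|v_\eps|\big),
\]
and the other components vanish. So $\|DY\|_*\le\alpha/2$ with
$\alpha=C_0\sqrt{\eps_0}$ and $C_0$ independent of $k$. For small $c_0$ we have
$(2k+8)\alpha<\la_0$.

Along $\{x=y=0\}$ the linearized flow of \eqref{eq:straight} preserves the
$u$, $x$ and $y$ directions. We can therefore apply {\bf F1} again, with
$\eps_1$ comparable to $\eps_0$ and $j=2k+7$. The same invariant manifolds are
thus $\CC^{2k+7}$ in the original variables, and the change and the new
Hamiltonian are $\CC^{s}$.
\end{proof}

\subsection{Normalization of the Taylor polynomial}

The point of the next lemma is that all its steps together cost only one
derivative.

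\begin{lemma}\label{lem:formal}
After a symmetric $\CC^{s-1}$ change which fixes $\{x=y=0\}$ pointwise, $H$ is
$\CC^{s-1}$ and its Taylor polynomial in $(x,y)$ of order $s-2$ is
$\sum_{b=0}^{k+1}K_b(u)(xy)^b$, with $K_b\in\CC^{s-2b}$.
\end{lemma}

\begin{proof}
We work with polynomials in $(x,y)$ modulo terms of degree larger than $s-2$.
Call such a polynomial \emph{admissible} if it has no terms of degree less
than two, and its coefficients of degree $i$ are symmetric $\CC^{s-i}$
functions of $u$. The Taylor polynomial $P$ of $\HH$ is $A+K_0$ plus an
admissible polynomial.

Let $3\le l\le s-2$, and suppose that the terms of $P$ of degree less than $l$
depend only on $xy$. Let $\sum p_{ab}x^ay^b$ be the part of degree $l$. For
$a\neq b$ define
\[
 G_{ab}=-\int_0^{\pm\infty}
 \exp\Big((b-a)\int_0^TK_1\circ g_Y^{T'}\,dT'\Big)\,p_{ab}\circ g_Y^T\,dT,
\]
where $g_Y$ is the flow of $Y$ and the sign is that of $a-b$. By Lemma
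\ref{lem:gronwall}, the derivatives of order $j\le s-l$ of the integrand are
$\OO(e^{-(2\la_0-j\alpha)|T|})$. So $G_{ab}\in\CC^{s-l}$. It is symmetric and
solves
\begin{equation}\label{eq:cohom}
 YG_{ab}+(b-a)K_1G_{ab}=p_{ab}.
\end{equation}
Let $G_l=\sum_{a\ne b}G_{ab}x^ay^b$. By {\bf F2} there is a symmetric
$\wh G_l\in\CC^s$ whose Taylor polynomial of order $s$ is $G_l$. Its flow
$\Phi_v$ is $\CC^{s-1}$ and fixes $\{x=y=0\}$.

The function $\HH_v=\HH\circ\Phi_v$ is $\CC^{s-1}$ and satisfies
$\pa_v\HH_v=\{\wh G_l,\HH_v\}$. So its Taylor polynomial satisfies
$\pa_vP_v=\{G_l,P_v\}$. The operator $\mathrm{ad}=\{G_l,\cdot\}$ raises
degrees, and therefore $P_1$ is the finite sum $\sum_j\mathrm{ad}^jP/j!$. It
agrees with $P$ in degrees less than $l$. By \eqref{eq:cohom} it has no terms
of degree $l$ with $a\ne b$.

It remains to see that $P_1-A-K_0$ is admissible. The polynomial
$\{G_l,A+K_0\}=-YG_l$ is admissible by \eqref{eq:cohom}. The bracket of $G_l$
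with an admissible term of degree $i\ge2$ has two parts. The part in $(x,y)$
has degree $i+l-2\ge\max(i,l)$ and does not differentiate the coefficients.
The part in $(I,\varphi)$ differentiates them once and has degree
$i+l>\max(i,l)$. Both are admissible. This completes the induction on $l$.
\end{proof}

From now on let $m=k+2$, so that $H\in\CC^{2m}$. Since $s-2b\ge m-b$ for
$b<m$, {\bf F2} gives a symmetric $K(u,\rho)\in\CC^m$ whose Taylor polynomial
in $\rho$ of order $m-1$ is $\sum K_b\rho^b$.

Under the hypothesis of (iii), the invariant manifolds are invariant under the
action, by uniqueness. Hence so are the Hamiltonian \eqref{eq:straight}, the
polynomials $G_l$ and the functions $K_b$. In that case we replace $K$ by its
average over the action.

\subsection{Removal of the remainder}

Let $R=H-K(u,xy)$. Take a smooth function $\chi$ equal to one on $[-1,1]$ and
supported in $(-3/2,3/2)$. Put $R_+=\chi(y/x)R$ and $R_-=R-R_+$. In the cone
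\[
 \mathcal K=\{0<|x|\le\delta',\ |y|\le2|x|\}
\]
we use the symplectic coordinates $\zeta=\log|x|$, $\rho=xy$.

\begin{lemma}\label{lem:R}
In $\mathcal K$ we have
$|\pa_\zeta^a\pa_{u,\rho}^bR|\le C|x|^{2(m-|b|)}$ for $a+|b|\le m$. The same
holds for $R_+$.
\end{lemma}

\begin{proof}
Fix a point $(u_0,x_0,y_0)\in\mathcal K$ and let $d=|x_0|$. Give weight one to
$x$ and $y$, and weight two to $u-u_0$. Let $Q$ be the part of weight less
than $2m$ of the Taylor expansion of $H$ at $(u_0,0,0)$. By Lemma
\ref{lem:formal}, $Q$ is a polynomial in $(u-u_0,\rho)$, and it is the Taylor
polynomial of $K$ of order $m-1$ at $(u_0,0)$.

Substitute $u=u_0+d^2\hat u$, $x=d\hat x$, $y=d\hat y$. By Taylor's formula,
$H-Q$ and $K-Q$ are $\OO(d^{2m})$ in the $\CC^m$ norm on bounded sets of the
new variables. So $R$ is $\OO(d^{2m})$ in that norm, and so is $R_+$ near
$|\hat x|=1$. There the passage from $(\hat x,\hat y)$ to $(\zeta,\rho/d^2)$
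and its inverse have bounded derivatives. Undoing the scaling gives the claim.
\end{proof}

\begin{lemma}\label{lem:F}
Let $\HH_v=A+K(u,xy)+vR$, $0\le v\le1$. Near $\{x=y=0\}$ there are symmetric
functions $F_v(u,x,y)\in\CC^{m-1}$, whose derivatives are continuous in $v$,
such that
\[
 \{\HH_v,F_v\}=R,\qquad |D^jF_v|\le C(|x|+|y|)^{2(m-j)}\quad\text{for }j<m .
\]
\end{lemma}

\begin{proof}
Let $X$ be the vector field of $\HH_v$ on the space of $(u,x,y)$, and let
$g^T$ be its flow. We have $\dot x=-K_1x+\OO_2(x,y)$ and
$\dot y=K_1y+\OO_2(x,y)$. Choose $\delta'<1$ so that in $\mathcal K$ we have
$\dot\zeta\le-\la_0$, and $|y/x|$ increases wherever it is at least one. This
is the only smallness required of $\delta'$. Define
\[
 F^+=-\int_0^{T_+}R_+\circ g^T\,dT,
\]
where $T_+\le\infty$ is the exit time from $\mathcal K$. An orbit can leave
$\mathcal K$ only through $|y|=2|x|$, transversally, and $R_+$ vanishes near
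that set. So the integrand, extended by zero to $T>T_+$, is $\CC^{m-1}$ in the
initial point. The function $F^+$ vanishes for $|y|\ge3|x|/2$, and we extend it
by zero. Clearly $XF^+=R_+$.

Fix an initial point with $|x|=d$. Along its orbit $|x|\le de^{-\la_0T}$. In
the coordinates $(u,\rho,\zeta)$ we use the norm
\[
 |V|_d=d^{-2}\big(|V_u|_*+B|V_\rho|\big)+B^{-1}|V_\zeta| .
\]
The constants below do not depend on $d$. Write $X=X_K+vX_R$. The field $X_K$
does not depend on $\zeta$, its $\rho$ component is zero, and its $u$
component equals $Y$ at $\rho=0$. So for a large constant $B$,
\[
 \|DX_K\|_d\le\alpha+C|\rho|\le\alpha+Cx^2,\qquad
 \|D^jX_K\|_d\le C\quad(2\le j<m).
\]
For $|x|\le d$, Lemma \ref{lem:R} gives $\|D^jR\|_d\le Cd^{2j}|x|^{2(m-j)}$ for
$j\le m$, and the same bound for $R_+$. Therefore
\[
 \|D^jX_R\|_d\le Cd^{-4}\|D^{j+1}R\|_d\le Cd^{2j-2}|x|^{2(m-j-1)} .
\]
This is at most $Cx^2$ for $j=1$, and it is bounded for $2\le j<m$. Since
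$x^2$ is integrable along the orbit, Lemma \ref{lem:gronwall} gives
$\|D^jg^T\|_d\le Ce^{j\alpha T}$. Also $\|D^jR_+\|_d\le Cd^{2m-2}x^2$ for
$j<m$. By the chain rule,
\[
 \|D^j(R_+\circ g^T)\|_d\le Cd^{2m}e^{-(2\la_0-j\alpha)T}\qquad(j<m).
\]
We integrate and obtain $\|D^jF^+\|_d\le Cd^{2m}$.

At the initial point each derivative in $(u,x,y)$ costs at most a factor
$Cd^{-2}$. So $|D^jF^+|\le Cd^{2(m-j)}$ in these variables. In particular
$F^+$ is also $\CC^{m-1}$ on $\{x=y=0\}$. Continuity in $v$ follows by
dominated convergence, and the formula shows that $F^+$ is symmetric.

Exchanging $x$ with $y$ and reversing time, we get $F^-$ with $XF^-=R_-$. We
take $F_v=F^++F^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NF}]
Let $\Phi_v$ be the isotopy generated by $F_v$. It is $\CC^k$, it fixes
$\{x=y=0\}$ pointwise, and near this set it exists up to $v=1$. We have
\[
 \pa_v(\HH_v\circ\Phi_v)=\big(R+\{F_v,\HH_v\}\big)\circ\Phi_v=0 .
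\]
Thus $\HH_1\circ\Phi_1=A+K(u,xy)$. Composing with the changes of Lemmas
\ref{lem:straight} and \ref{lem:formal} we obtain $\Psi$, with (i) and (iii).

It remains to make $\delta$ and the bounds (ii) independent of $k$. This is
needed only for $r=\infty$. Carry out the construction once with $k=3$, and
call $\wh G_l^\circ$ and $K^\circ$ the extensions used. Put $\wh G_l^\circ=0$
for $l>9$. For $k>3$, the change of Lemma \ref{lem:straight}, the polynomials
$G_l$ with $l\le9$ and the $K_b$ with $b\le4$ are the same as before,
restricted to smaller $\eps$. So $\wh G_l$ and $\wh G^\circ_l$ have the same
Taylor polynomial of order $9$, and $K$ and $K^\circ$ have the same one of
order $4$.

Let $\psi$ be a cutoff in $(x,y)$ near the origin. As its scale tends to zero,
$\psi\,(\wh G_l-\wh G_l^\circ)$ tends to zero in $\CC^9$. Replace $\wh G_l$ by
the sum of $\psi\wh G_l$ and a fine mollification of $(1-\psi)\wh G^\circ_l$.
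This extension is $\CC^s$, has the required Taylor polynomial, and is as close
as we like to $\wh G_l^\circ$ in $\CC^9$. In the same way we take $K$ close to
$K^\circ$ in $\CC^4$. The corrections which restore symmetry and invariance
are bounded linear projections that fix the reference functions, so they
preserve this closeness.

The change of Lemma \ref{lem:formal} and the resulting $H$ are now bounded in
$\CC^8$ on a fixed neighborhood, and $K$ is bounded in $\CC^4$. The number
$\delta'$ depends only on these bounds, and the formula for $F_v$ does not
involve $m$. We apply the estimate of Lemma \ref{lem:F} with $m=4$, and with
the norm $|\cdot|_*$ and the number $\alpha$ of the case $k=2$. It bounds $F_v$
in $\CC^3$ by $C(|x|+|y|)^2$, independently of $k$. So $\Phi_1$ is defined on a
fixed neighborhood and is bounded there in $\CC^2$.
\end{proof}

\section{Transition near the cylinder}\label{sec:trans}

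We work in the variables of Theorem \ref{thm:NF}, with scalar $\eps$. We
reduce $\delta$ so that $\pa_\rho K\ge\la_0$. The exit and entry sections are
\[
 \Sigma^\pm=\{y=\pm\delta,\ |x|<\delta\},\qquad
 \Sigma^\pm_{\rm in}=\{x=\pm\delta,\ |y|<\delta\}.
\]
On each of them we put $(\eta,\xi,h,\tau)=(I,\varphi,K,-t)$. On the zero level
of $\HH$ we have $A=-h$, and $dx\wedge dy$ vanishes on the sections. So these
coordinates are canonical. Define $w\in\CC^{k+2}$ by
\begin{equation}\label{eq:w}
 K\big(\eta,\xi,-\tau,\eps,\,w(J,\theta,\eps)\big)=h .
\end{equation}
Then $w=xy$ on all four sections. Since $K$ is symmetric, $w_0$ depends only
on $J$, and $\pa_\theta w=\OO(\eps)$.

\begin{lemma}\label{lem:transition}
The orbit of a point $(J,\theta)\in\Sigma_{\rm in}^\pm$ with $w\ne0$ next meets
an exit section at the point $g_w^{\log|w/\delta^2|}(J,\theta)$. The sign of
that section is $\pm\,\mathrm{sgn}\,w$.
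\end{lemma}

\begin{proof}
We have $\dot x=-x\,\pa_\rho K$ and $\dot y=y\,\pa_\rho K$. So $xy=w$ is
constant, and $\zeta=\log|x|$ decreases from $\log\delta$ to $\log|w/\delta|$.
Also $\dot h=\pa_tK$. Dividing the equations of motion by
$\dot\zeta=-\pa_\rho K$ and differentiating \eqref{eq:w}, we find
\[
 \frac{d}{d\zeta}(\eta,h,\xi,\tau)
 =\frac{(\pa_\varphi K,\,-\pa_tK,\,-\pa_IK,\,1)}{\pa_\rho K}
 =(-\pa_\xi w,\,-\pa_\tau w,\,\pa_\eta w,\,\pa_hw).\qedhere
\]
\end{proof}

The next lemma controls such flows for long times. Under its assumptions the
actions move by $\OO(\epsilon L)=\OO(|\epsilon|^{1/2})$, so it suffices that
the functions be defined in a fixed neighborhood of the initial action.

\begin{lemma}\label{lem:scale}
Let $W=W_0(J)+\epsilon W_1(J,\theta,\epsilon)$, with $W_0$ and $W_1$ bounded in
$\CC^{j+1}$ and $\epsilon$ small. Let $\mathcal F_\epsilon$ be a family of maps,
bounded in $\CC^j$ jointly with $\epsilon$, such that $\mathcal F_0$ preserves
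$J$. Put $(J^*,\theta^*)=g_W^L\circ\mathcal F_\epsilon(J,\theta)$. If $L\le-1$,
$|\epsilon|L^2\le1$, $i\ge1$ and $i+|a|+|b|\le j$, then
\[
 |\pa_\epsilon^i\pa_J^a\pa^b_{\theta,L}J^*|\le C|L|^{2i-1+|a|},\qquad
 |\pa_\epsilon^i\pa_J^a\pa^b_{\theta,L}\theta^*|\le C|L|^{2i+|a|}.
\]
\end{lemma}

\begin{proof}
We estimate the derivatives at $J=J_0$, $L=-\ell$. Write $J=J_0+P_0/\ell$,
$L=-\ell+L'$ and $\epsilon=z/\ell^2$, so that $|z|\le1$. The map is
$g_W^{-\ell}\circ(g_W^{L'}\circ\mathcal F_\epsilon)$. Along the orbit
$g_W^{-v\ell}$, $0\le v\le1$, write the action as $J_0+P/\ell$ and the angle as
$Q-v\ell\nabla W_0(J_0)$. Then
\[
 \frac{dP}{dv}=z\,\pa_\theta W_1,\qquad
 \frac{dQ}{dv}=-\ell\big(\nabla W_0(J_0+P/\ell)-\nabla W_0(J_0)\big)
 -\frac z\ell\,\pa_JW_1 .
\]
The derivatives of orders $1,\dots,j$ of the right hand sides in $(P,Q,z)$ are
bounded independently of $\ell$ and $v$. Hence the same is true of the map
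from $v=0$ to $v=1$.

The initial value of $Q$ has bounded derivatives in $(P_0,\theta,L',z)$. That
of $P$ is
\[
 P_0+\ell f(J_0+P_0/\ell,\theta,L',z/\ell^2),
\]
where $f\in\CC^j$ vanishes for $\epsilon=0$. Its derivatives of order less
than $j$ are bounded, and so are those of order $j$ which contain $\pa_z$. By
the chain rule, the derivatives of $(P,Q)$ at $v=1$ which contain $\pa_z$ and
have order at most $j$ are bounded. Undoing the scaling gives the lemma.
\end{proof}

\section{The gluing maps}\label{sec:glue}

For $\eps=0$, the level $H_0=E(I)$ meets the box $|x|,|y|\le2\delta$ only
along the axes. The loop $\gamma^\sigma$ leaves through $\Sigma^\sigma$, and
after a time $T_0(\eta)$ it reaches an entry section. For fixed $I$ and
$\eps=0$ the map $(x,y)\mapsto(p,q)$ preserves area. So the definitions of
Section \ref{sec:aux} show that this entry section is
$\Sigma_{\rm in}^{\iota\sigma}$, and that
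\begin{equation}\label{eq:T1}
 1/\kappa^\sigma=\delta^2e^{\la T_0},\qquad T_1=T_0+2\la^{-1}\log\delta .
\end{equation}
By transversality, if $c$ is small and $J$ is near $\ol\UU$, the perturbed flow
defines a map
$\mathcal P^\sigma_\eps:\Sigma^\sigma\to\Sigma_{\rm in}^{\iota\sigma}$, which
is $\CC^k$ jointly with $\eps$. These orbits meet no exit section on the way.
We define
\[
 \GG^\sigma_\eps=g_w^{-2\log\delta}\circ\mathcal P^\sigma_\eps .
\]
By Theorem \ref{thm:NF}(ii), the smallness required of $c$ here and below does
not depend on $k$.

\begin{lemma}\label{lem:gen}
The map $\GG_\eps^\sigma$ has the form \eqref{eq:G}, where $S^\sigma$ and
$\pa_{J,\theta}S^\sigma$ are $\CC^k$ and $S_0^\sigma$ depends only on $J$.
\end{lemma}

\begin{proof}
At $\eps=0$ the maps $\mathcal P^\sigma$ and $\GG^\sigma$ preserve $J$ and add
to $\theta$ a real function of $J$. So for small $\eps$ the difference
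$\theta'-\theta$ has a real determination, and $(J',\theta)$ are coordinates.

Take a closed curve in $\Sigma^\sigma$ and its image under
$\mathcal P^\sigma_\eps$, both on the zero level of $\HH$. The form
$I\,d\varphi+A\,dt+p\,dq$ of the original variables has the same integral over
the two curves. In the box it differs by a closed form from the form
$I\,d\varphi+A\,dt+x\,dy$ of the normal form variables, and the two curves are
homotopic in the box. On each section the latter form is $J\,d\theta$ plus an
exact form. So $\mathcal P_\eps^\sigma$ preserves the integrals of
$J\,d\theta$ over closed curves, and so does $\GG_\eps^\sigma$. It follows that
\[
 (J-J')\,d\theta+(\theta'-\theta)\,dJ'
 =J\,d\theta-J'd\theta'+d\big(J'\cdot(\theta'-\theta)\big)
\]
is exact. Its coefficients are $\CC^k$ in $(J',\theta,\eps)$. We take for
$S^\sigma$ the primitive which vanishes at a chosen base point.
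\end{proof}

\begin{lemma}\label{lem:first}
The identities \eqref{eq:first} hold on $\{h=E(\eta)\}$.
\end{lemma}

\begin{proof}
The first line follows from \eqref{eq:w} and Theorem \ref{thm:NF}(i).

Let $\eps=0$ and $h=E(\eta)$. The orbit of $(J,\theta)\in\Sigma^\sigma$ is at
$\Gamma(t)$ at time $t-\tau$. Since $\Psi$ fixes the cylinder, its angle in the
normal form variables is $\xi+\nu t$ for $t\le0$, and $\xi+\nu t+\mu^\sigma$
for $t\ge T_0$. By \eqref{eq:T1}, the map $g_w^{-2\log\delta}$ amounts to
following the flow on the cylinder from $t=T_0$ to $t=T_1$. Hence
$\theta'-\theta=(\mu^\sigma+\nu T_1,-T_1)$. This is the formula for
$\nabla S_0^\sigma$.

Write the normal form momenta $(I,A)$, as functions of the original variables,
in the form $(I,A)+\eps f+\OO(\eps^2)$. By Theorem \ref{thm:NF}(i), $f$
vanishes on the unperturbed cylinder. Let $\pa=\pa_{\varphi,t}$. The original
momenta have velocity $-\eps\,\pa H_1$, and the normal form momenta have
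velocity $-\pa K$. Comparing the terms of order $\eps$ along $\Gamma$, we get
\[
 \dot f=(\pa H_1)[\Gamma]-(\pa H_1)[\Gamma_-]\quad(t\le0),\qquad
 \dot f=(\pa H_1)[\Gamma]-(\pa H_1)[\Gamma_+]\quad(t\ge T_0),
\]
and $f\to0$ as $t\to\pm\infty$. The term of order $\eps$ in the increment of
the momenta under $\GG^\sigma_\eps$ is
\[
 f|_{t=T_0}-f|_{t=0}-\int_0^{T_0}(\pa H_1)[\Gamma]\,dt
 -\int_{T_0}^{T_1}(\pa H_1)[\Gamma_+]\,dt .
\]
By \eqref{eq:Theta} this equals
$(-\pa_\xi\Theta^\sigma,\pa_\tau\Theta^\sigma)$. Since $h=-A$, we conclude
that $J'-J=-\eps\,\pa_\theta\Theta^\sigma+\OO(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The statements on the coordinates and on $w$ follow from Theorem \ref{thm:NF}
and \eqref{eq:w}. Those on $S^\sigma$ and the identities \eqref{eq:first} are
Lemmas \ref{lem:gen} and \ref{lem:first}. The number
$w\circ\GG_\eps^\sigma=w\circ\mathcal P^\sigma_\eps$ is the value of $xy$ at
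the entry point. If it is zero, that point lies on the stable manifold
$\{y=0\}$. Otherwise Lemma \ref{lem:transition} gives the sign $\sigma^*$ and
\[
 \SM_\eps=g_w^{\log|w|-2\log\delta}\circ\mathcal P^\sigma_\eps
 =g_w^{\log|w|}\circ\GG^\sigma_\eps .
\]
The modified Hamiltonian equals $H_\eps$ as long as $\eta\in\DD'$. Since
$\pa_\theta w=\OO(\eps)$, the total variation of $\eta$ is $\OO(\eps L)$. So
$\eta$ stays in $\DD'$ if $|\eps L|$ is at most a small constant.
\end{proof}

\section{The expansion in the non-resonant regime}\label{sec:NR}

We prove Theorem \ref{thm:NR}. Fourier series are taken in the basis
$\mathbf e_\mm=e^{2\pi i\,\mm\cdot(\xi,-\tau)}$.

\begin{lemma}\label{lem:harm}
If $H_1$ is a trigonometric polynomial, the coordinates of Theorem
\ref{thm:exact} can be chosen so that every harmonic of $w_j$ is a sum of at
most $j$ harmonics of $H_1$.
\end{lemma}

\begin{proof}
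Apply Theorem \ref{thm:NF} to the family
\[
 H_0+\sum_\mm\eps_\mm H_1^\mm(I,p,q,\eps')\,e^{2\pi i\,\mm\cdot(\varphi,t)},
 \qquad \eps_{-\mm}=\ol{\eps_\mm}\in\mathbb C,\quad\eps'\in\RR,
\]
where the $H_1^\mm$ are the Fourier coefficients of $H_1$. It is invariant
under the action $(\varphi,t)\mapsto(\varphi,t)+a$,
$\eps_\mm\mapsto e^{-2\pi i\,\mm\cdot a}\eps_\mm$. By (iii) we may take $K$
invariant, and then $w$ is invariant. So the Taylor coefficient of $w$ at a
monomial $\eps_{\mm_1}\cdots\eps_{\mm_l}(\eps')^{j-l}$ contains only the
harmonic $\mm_1+\dots+\mm_l$. Now set all the parameters equal to $\eps$.
\end{proof}

\begin{lemma}\label{lem:average}
Under the assumptions of Theorem \ref{thm:NR}, an exact symplectic change of
$(J,\theta)$, which is $\CC^k$ jointly with $\eps$ and is the identity at
$\eps=0$, gives
\[
 w=\ol w(J,\eps)+\eps\,w_{\rm res}+\eps^{N+1}\wh w ,
\]
where $\ol w$ and $\wh w$ are bounded in $\CC^k$ as functions of $(J,\theta)$.
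In the trigonometric case $w_{\rm res}$ vanishes for $J$ in a fixed
neighborhood of $\NR_\beta$. In the general case it is bounded in
$\CC^{k+2N}$, and its derivatives up to that order vanish for $J\in\NR_\beta$.
\end{lemma}

\begin{proof}
We use the change $J=\hat J+\pa_\theta\chi$, $\hat\theta=\theta+\pa_J\chi$,
with $\chi=\sum_{j=1}^N\eps^j\chi_j(\hat J,\theta)$. The coefficient of
$\eps^j$ in $w(\hat J+\pa_\theta\chi,\theta,\eps)$ is
$\nabla w_0\cdot\pa_\theta\chi_j+f_j$. Here $f_j$ is a linear combination of
terms
\[
 \pa_J^aw_l\,(\pa_\theta\chi_{j_1},\dots,\pa_\theta\chi_{j_a}),\qquad
 l+j_1+\dots+j_a=j,\quad j_1,\dots,j_a<j .
\]
Let $\psi$ be smooth, equal to one on $[-1/2,1/2]$ and supported in $(-1,1)$.
Put $\psi_\mm=\psi(2|\mm|^\varsigma\,\mm\cdot\Omega/\beta)$, and define
inductively
\[
 \chi_j=\sum_{\mm\ne0}
 \frac{(1-\psi_\mm)f_j^\mm}{2\pi i\,\pa_hw_0\;\mm\cdot\Omega}\,\mathbf e_\mm .
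\]
Since $\nabla w_0\cdot\pa_\theta\mathbf e_\mm
=-2\pi i\,\pa_hw_0\,(\mm\cdot\Omega)\,\mathbf e_\mm$, the coefficient of
$\eps^j$ becomes $f_j^0+\sum_{\mm\ne0}\psi_\mm f_j^\mm\mathbf e_\mm$. The first
term is $\ol w_j$, and the sum goes into $\eps w_{\rm res}$. For
$\mm\in\NN_N$ the function $\psi_\mm$ vanishes near $\ol{\NR_\beta}$.

In the trigonometric case we start from Lemma \ref{lem:harm} with $k+N-1$ in
place of $k$, so that $w\in\CC^{k+N+1}$. By induction, $f_j$ and $\chi_j$ are
trigonometric polynomials of class $\CC^{k+N+1-j}$, whose harmonics are sums
of at most $j$ harmonics of $H_1$. So the change is $\CC^k$, and the Taylor
remainder $\wh w$ is bounded in $\CC^k$.

In the general case, the $l$-th derivatives of $\psi_\mm$ and of
$(1-\psi_\mm)/\mm\cdot\Omega$ are $\OO(|\mm|^{(\varsigma+1)(l+1)})$. So the
series above converge in any prescribed $\CC^l$ if $f_j$ has enough
derivatives, in terms of $l$, $n$ and $\varsigma$. There are only $N$ steps,
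and the claims follow if $r$ is large. In both cases, expressing $\theta$
through $(\hat J,\hat\theta,\eps)$ preserves the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NR}]
Make the change of Lemma \ref{lem:average} on both sections. It conjugates
$g_w$ and $\GG^\sigma_\eps$, so \eqref{eq:exact} still holds. The new gluing
map is exact and is unchanged at $\eps=0$. As in Lemma \ref{lem:gen}, it has
the form \eqref{eq:G}.

Fix $\eps\ne0$ and take $J_0\in\NR_\beta$ with $|J-J_0|\le2\sqrt{|\eps|}$.
Multiply $w_{\rm res}$ by a cutoff at scale $\sqrt{|\eps|}$ which equals one on
the ball of radius $3\sqrt{|\eps|}$ around $J_0$. In the trigonometric case
the product is zero. In the general case it is $\OO(\eps^N)$ in $\CC^k$, by
Taylor's formula at $J_0$. So on this ball $w=\ol w+\eps^{N+1}W_1$, with $W_1$
bounded in $\CC^k$.

We have $J'-J=\OO(\eps)$. During the time $L$ the action moves by
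$\OO(\eps^{N+1}L)$, which is $\OO(\eps)$ because $|\eps|^{N+1}L^2\le1$. So the
orbit stays in the ball, and $w=\ol w(J^*,\eps)+\OO(\eps^{N+1})$. Apply Lemma
\ref{lem:scale} to $W=\ol w+\epsilon W_1$, with $\mathcal F=\mathrm{id}$,
$j=k-1$ and $i=1$. Integrating from $\epsilon=0$ to $\epsilon=\eps^{N+1}$
gives \eqref{eq:NR}.
\end{proof}

\section{The expansion through resonances}\label{sec:res}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Since $|\eps L|\le\sqrt{|\eps|}$ is small, $\eta$ stays in $\DD'$ and
\eqref{eq:exact} applies. We use Lemma \ref{lem:scale} with $\epsilon=\eps$,
$j=k$, $\mathcal F=\GG^\sigma$, $W_0=w_0$ and $W_1=(w-w_0)/\eps\in\CC^{k+1}$.
Define $M_i^\sigma$ and $B_i^\sigma$ as the Taylor coefficients in $\eps$ of
$J^*$ and $\theta^*$ at fixed $L$. The lemma bounds these coefficients. With
$i=N+1$ it also bounds the integral form of the Taylor remainder. For $\eps=0$
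the map is $(J,\theta+\nabla S_0^\sigma+L\nabla w_0)$. Finally, differentiating
\[
 J^*=J'-\int_0^L\pa_\theta w\big(g_w^v(J',\theta')\big)\,dv
\]
at $\eps=0$ gives \eqref{eq:M1}.
\end{proof}

The formulas of the introduction follow from \eqref{eq:first} and
\eqref{eq:M1}. There $\la=1$ and $\mu^\sigma=0$, and one substitutes $t=T_1-v$
in the integral.

\appendix
\section{Examples showing optimality}\label{sec:examples}

We prove Theorem \ref{thm:sharp}. Let $n=1$, $\DD=(-1,1)$ and
$H_0=I^2/2+p^2/2+U(q)$, where $U$ is a $\CC^\infty$ double well equal to
$-q^2/2$ near zero. With $x=(p-q)/\sqrt2$ and $y=(p+q)/\sqrt2$ we have
$H_0=I^2/2+xy$ near the saddle. In the first two examples $H_1$ is given near
$x=y=0$ and is cut off elsewhere. The flow is $\CC^\infty$ near the loops, away
from the saddle. So the functions in $(P_k)$ can be carried along the flow to
the sections $\{y=\delta\}$ and $\{x=\delta\}$.

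\subsection{The loss of half of the derivatives}

Let $k=\lfloor r/2\rfloor+1$ and $\varkappa=k-1/4$, so that $2\varkappa>r$. In
the quadrant $x,y>0$ use the symplectic coordinates $\rho=xy$ and
$z=\frac12\log(y/x)$. Take $G\in\CC^\infty(\RR)$ with compact support and
$\int G(z)e^{2\pi iz}dz\ne0$. Put
\[
 H_1=\rho^\varkappa G(z)\cos2\pi t
\]
in this quadrant, and $H_1=0$ in the others. This function is homogeneous of
degree $2\varkappa$ in $(x,y)$ and smooth away from the origin. So it is
$\CC^r$. The local invariant manifolds are still $\{x=0\}$ and $\{y=0\}$.

We have $\dot z=1+\OO(\rho^{\varkappa-1})$ and
$\dot\rho=-\eps\rho^\varkappa G'(z)\cos2\pi t$. Fix $(I,\varphi,t)$. For small
$\rho>0$ the passage from $\{x=\delta\}$ to $\{y=\delta\}$ is therefore
\[
 (I,\varphi,t,\rho)\longmapsto
 \big(I,\ \varphi+IT,\ t+T,\ \rho+\rho^\varkappa\Delta(\rho)\big),
\]
where $T=T(\rho)$ is continuous and tends to infinity as $\rho\to0$, and
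\[
 \Delta(\rho)=-\eps\int G'(z)
 \cos2\pi\Big(t+\frac12\log\frac{\delta^2}{\rho}+z\Big)\,dz+o(1).
\]
The function $\Delta$ is bounded and does not tend to zero.

Suppose that $(P_k)$ holds. Expand
$w=\sum_{j<k}a_j(I,\varphi,t)\rho^j+\OO(\rho^k)$ on $\{y=\delta\}$. Then
$a_0=0$, and $a_1$ vanishes nowhere. Let $a_j'$ be the corresponding
coefficients of $w\circ\SM_\eps$ on $\{x=\delta\}$, at the chosen
$(I,\varphi,t)$. With $b_j(T)=a_j(I,\varphi+IT,t+T)$ we get
\[
 \sum_{j<k}\big(b_j(T)-a'_j\big)\rho^j+b_1(T)\,\Delta(\rho)\,\rho^\varkappa
 =\OO(\rho^k).
\]
Suppose that $b_i\equiv a_i'$ for all $i<j$, where $j<k$. Dividing by $\rho^j$
shows that $b_j(T)\to a_j'$ as $T\to\infty$. A continuous quasi-periodic
function which has a limit is constant, so $b_j\equiv a_j'$. By induction the
whole sum vanishes, and $b_1$ is a nonzero constant. Hence
$\Delta=\OO(\rho^{1/4})$, a contradiction. So $(P_k)$ fails for this $k$, and
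for all larger ones.\qed

\subsection{The restriction on $\eps$}

Let $V,f\in\CC^\infty(\TT)$. Suppose that $V=-\varphi^2/2$ for
$|\varphi|\le1/4$, that $f=0$ for $|\varphi|\le1/8$, and that $f>0$ elsewhere.
Take $H_1=V(\varphi)+yf(\varphi)$ and $\eps>0$. Then $\dot y=y$ and
$\dot x=-x-\eps f(\varphi)$, and the equations for $(I,\varphi,y)$ do not
involve $x$. In backward time $y$ decays exponentially, so $I^2/2+\eps V$
changes by $\OO(\eps)$, and orbits which start near $I=0$ stay over $\DD$. The
local unstable manifold is the $\CC^1$ graph
\[
 x=X(I,\varphi,y)=-\eps\int_{-\infty}^0e^vf(\varphi(v))\,dv .
\]
Start at $(I,\varphi,y)=(-a\sqrt\eps,a,\delta)$ with $0<a<1/8$. Then
$\varphi(v)=ae^{-v\sqrt\eps}$ until $\varphi=1/8$. This happens at $v=-T$,
where $e^{-T}=(8a)^{1/\sqrt\eps}$. Therefore
\[
 X(-a\sqrt\eps,a,\delta)
 =(8a)^{1/\sqrt\eps}\,X\big(-\sqrt\eps/8,\,1/8,\,\delta e^{-T}\big).
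\]
As $a\to0$ the last factor tends to a negative limit. If $1/\sqrt\eps$ is less
than $k$ and is not an integer, Taylor's formula shows that $X$ is not $\CC^k$
on $\{y=\delta\}$. But $(P_k)$ would make this graph a $\CC^k$ hypersurface,
and then $X$ would be $\CC^k$.\qed

\subsection{The powers of the logarithm}

Take $H_1=V(\varphi)$, with $V$ as above. Near the cylinder $H_\eps$ is already
in normal form, and $w=h-\eta^2/2-\eps V(\xi)$. On $(\eta,\xi)$ the map
$g_w^L\circ\GG^\sigma_\eps$ is the time $T$ map of $\eta^2/2+\eps V(\xi)$,
where $T-|L|$ is a smooth function of $w$. For $\eta=0$, $\xi=1/10$ and small
$\eps T^2$,
\[
 \eta^*=\xi\sqrt\eps\,\sinh(\sqrt\eps\,T),\qquad
 \xi^*=\xi\cosh(\sqrt\eps\,T).
\]
The coefficients of $\eps^j$ are polynomials in $|L|$. Their leading terms are
$\xi|L|^{2j-1}/(2j-1)!$ and $\xi L^{2j}/(2j)!$ respectively.\qed

\end{document}
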